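\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\bf Screening in Einstein-Dilaton Plasmas:\\ The Optimal Bound for Arbitrary Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Ewerz and Schade found in several holographic models that the screening distance $L_{\max}$ of a heavy quark-antiquark pair exceeds its value in $\mathcal N=4$ super Yang-Mills theory, and conjectured that this holds in general. We study all neutral, isotropic, asymptotically $AdS_5$ black branes of Einstein-dilaton gravity, with no restriction on the dilaton potential. We prove that $TL_{\max}\sqrt{\cosh\eta}\ge 3^{3/4}/16$ for every rapidity $\eta$ and every orientation of the pair. For pairs parallel or transverse to the plasma wind we determine the exact infimum of $TL_{\max}$ at every velocity. It lies strictly below the $\mathcal N=4$ value, so the general conjecture is false. For a pair at rest the infimum is between $3/16$ and $\sqrt{15}/20$, about 30\,\% below the $\mathcal N=4$ value.
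\end{abstract}

\section{Introduction}

Heavy quarkonia probe the quark-gluon plasma through the way in which the medium screens their binding. At strong coupling this can be studied with the gauge/gravity correspondence \cite{adscft}, where a quark and an antiquark are the ends of a string in a black brane geometry. The largest separation at which such a string exists is the screening distance $L_{\max}$. It depends on the temperature $T$, on the velocity $v=\tanh\eta$ of the plasma wind, and on the angle $\theta$ between the pair and the wind. In $\mathcal N=4$ super Yang-Mills (SYM) theory one has $TL_{\max}\simeq0.277$ at rest, and $L_{\max}$ decreases roughly like $1/\sqrt{\cosh\eta}$ \cite{LRW}.

As no gravity dual of QCD is known, statements that do not depend on the choice of model are of particular value. The screening distance was found to be rather insensitive to a non-conformal deformation in \cite{LRS}. Ewerz and Schade \cite{ES1} computed it in several families of deformations, including solutions of Einstein-dilaton gravity, and always found it larger than in $\mathcal N=4$ SYM. They conjectured that the $\mathcal N=4$ value is a lower bound in all theories with a gravity dual, and reported support for this at first order in deformations of the metric \cite{ES2}. Violations were later found at large chemical potential \cite{ESa} and in anisotropic plasmas \cite{Brehm}, and the possibility of a lower, improved bound was raised in \cite{ESa}. Those works retained the conjecture for neutral isotropic solutions of the gravitational equations.

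Here we settle the question for the full class of such solutions in Einstein-dilaton gravity. It is not evident that any positive bound exists in this class. A dilaton that lowers the string tension towards the horizon can shorten the screening distance, and with a suitable potential the dilaton can fall arbitrarily fast. We will see that its backreaction limits the effect. For every potential, velocity and angle we prove
\begin{equation}\label{main1}
TL_{\max}\ \ge\ \frac{3^{3/4}}{16\sqrt{\cosh\eta}}\,.
\end{equation}
For $\theta=0$ and $\theta=\pi/2$ we then find the best possible bound $\ell_\theta(v)$ at every velocity. It is given by a single trajectory of an explicit system of ordinary differential equations, and it is always smaller than the $\mathcal N=4$ value. At rest,
\begin{equation}\label{main2}
0.1875=\frac3{16}\ <\ \inf\, TL_{\max}\ <\ \frac{\sqrt{15}}{20}=0.1936\ldots
\end{equation}

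Two of our tools come from earlier work. Abel inversion of the quark-antiquark separation was used by Hashimoto to reconstruct bulk metrics \cite{Hashimoto}, and we apply it to an inequality. We also use the standard method of obtaining the potential from a prescribed solution, as in \cite{DR}. Energy conditions have recently been used to bound a related observable, the drag force, at constant string coupling \cite{Ageev}.

\section{Einstein-Dilaton Deformations of the AdS Black Hole}

We consider the action used in \cite{ES1},
\begin{equation}\label{action}
S_5=\frac1{16\pi G_5}\int d^5x\,\sqrt{-g}\,\Big(\mathcal R-\frac12(\partial\Phi)^2-V(\Phi)\Big).
\end{equation}
Strings move in the string frame metric $e^{\psi}g_{\mu\nu}$ with $\psi=\sqrt{2/3}\,\Phi$. The sign convention for $\Phi$ is immaterial because $V$ is arbitrary. By a \emph{plasma} we mean a smooth solution with $\Phi=\Phi(z)$ and
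\begin{equation}
ds^2=\frac1{u(z)^2}\Big(-h(z)\,dt^2+d\vec x^{\,2}+\frac{dz^2}{h(z)}\Big),\qquad 0<z\le z_h ,
\end{equation}
where $u>0$ and $z_h$ is the first zero of $h$. At the boundary $z\to0$ we require $h\to1$, $u/z\to1/R$ and $z\Phi_z\to0$. A variable used as a subscript denotes a derivative. The Einstein equations are (see e.g.\ \cite{GKMN})
\begin{equation}\label{einstein}
(u^{-3}h_z)_z=0,\qquad u_{zz}=\tfrac14\psi_z^2\,u,\qquad V=-u^5\big(h\,(u^{-3})_z\big)_z .
\end{equation}
They imply the scalar equation wherever $\Phi_z\neq0$. The first shows that $h$ decreases, and the second that $u$ is convex and increasing.

We use two further radial coordinates, $w=1-h\in(0,1]$ and $\rho=\int_0^z dz/N$, where $N=\sqrt h$. A prime always denotes $d/d\rho$. Define the positive functions
\begin{equation}
J=w_z\propto u^3,\qquad U=J^{4/3},\qquad P=\frac{u'}u,\qquad Q=-\frac{N'}N=\frac J{2N}.
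\end{equation}
The first two equations in \eqref{einstein} become
\begin{equation}\label{PQ}
Q'=Q(3P+Q),\qquad P'=\tfrac14\psi'^2-P^2-PQ ,
\end{equation}
or equivalently, since $w'=NJ$,
\begin{equation}\label{JU}
J_w=\frac{3P}N,\qquad U_{ww}=\psi_w^2\,U .
\end{equation}
The temperature is given by $4\pi T=J(1)$. As $U$ is convex in $w$, we have $U(1)\ge U+hU_w=U(1+2P/Q)$. Hence at every point outside the horizon
\begin{equation}\label{temp}
2\pi T\ \ge\ \Theta\equiv N\,Q^{1/4}(Q+2P)^{3/4},
\end{equation}
with equality if $\psi$ is constant between that point and the horizon.

Conversely, let $\psi(w)$ be smooth on $(0,1]$ with $\psi_w\ne0$, and let $U$ solve \eqref{JU} with $U(0)=0$ and $U_w(0)=\epsilon>0$. Then
\begin{equation}\label{recon}
dz=U^{-3/4}dw,\qquad u=\frac{4U^{1/4}}{\epsilon R},\qquad V=\frac{12\,U^2}{\epsilon^2R^2}\Big(\frac{hU_w}U\Big)_w
\end{equation}
solve \eqref{einstein}, and $V$ is a smooth function of $\Phi$. The $\mathcal N=4$ plasma has constant $\psi$ and $U\propto w$.

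Our lower bounds will use the second equation in \eqref{PQ} only with $\ge$ in place of $=$. They therefore also hold with additional scalars of positive kinetic energy, and for $\psi=\gamma\Phi$ with $|\gamma|\le\sqrt{2/3}$. This includes the `Einstein frame' models of \cite{ES1}.

\section{Screening Distance of a Moving Pair}

\subsection{String configurations}

We work in the rest frame of the pair, with the wind along $x_3$ and the pair in the $(x_1,x_3)$ plane. Put
\begin{equation}
k=1-v^2,\qquad a=1-\frac wk,\qquad n=\sqrt{\frac ah},\qquad B=e^{-\psi}u^2,\qquad W=\frac{B^2}a .
\end{equation}
On $0<w<k$ the function $n$ is non-increasing and at most $1$. Near the boundary $B\to0$ and $B'>0$. The Nambu-Goto action of a stationary string is proportional to
\begin{equation}
\int B^{-1}\sqrt{a\,(dx_1^2+d\rho^2)+h\,dx_3^2}\,.
\end{equation}
We write the ratio of the conserved momenta conjugate to $x_1$ and $x_3$ as $\sqrt\lambda:\sqrt{1-\lambda}$, with $0\le\lambda\le1$. A string that turns at $w_*<k$ then has the endpoint separation
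\begin{equation}\label{X}
(X_1,X_3)=2\int_0^{\rho_*}d\rho\,\frac{\sqrt W\,\big(\sqrt\lambda,\ \sqrt{1-\lambda}\;n^2\big)}{\sqrt{\Omega_*-\Omega}}\,,
\end{equation}
where $\Omega=W\omega$ and $\omega=\lambda+(1-\lambda)n^2$. A star denotes the value at the turning point. The string exists if $(\lambda,w_*)$ lies in
\[
\mathcal D=\{(\lambda,w_*)\in[0,1]\times(0,k):\ \Omega<\Omega_*\text{ on }(0,w_*),\ \ \Omega'_*>0\}.
\]
Its endpoints have distance $L=(X_1^2+X_3^2)^{1/2}$ and orientation $\vartheta=\arctan(X_1/X_3)$. The screening distance $L_{\max}(v,\theta)$ is the supremum of $L$ over the strings with $\vartheta=\theta$.\footnote{For $\theta=0$ there are also strings with a cusp at $w=k$. They are described by \eqref{X} with a constant $\Omega_*\ge\sup\Omega$. Admitting them changes none of our results, since they cannot decrease $L_{\max}$ and they obey the upper estimate \eqref{Lpi}.} If it is infinite, every lower bound holds trivially, so we assume that it is finite.

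For a general dilaton $\Omega$ need not be monotonic. We therefore first show that enough strings are available.

\begin{lemma}\label{exist}
If $L_{\max}(v,\theta)<\infty$, then every $w_*\in(0,k)$ is the turning point of a string with orientation $\theta$. Moreover $W'>0$ on $(0,k)$.
\end{lemma}

\begin{proof}
The set $\mathcal D$ is open in $[0,1]\times(0,k)$ and contains all points with sufficiently small $w_*$. The functions \eqref{X} are continuous on it. Suppose that a sequence in $\mathcal D$ converges to a point of $[0,1]\times(0,k)$ outside $\mathcal D$. In the limit $\Omega_*-\Omega$ is non-negative on $(0,w_*]$ and has a zero of at least second order there. By Fatou's lemma $L\to\infty$ along the sequence. Hence the set $\mathcal Z\subset\mathcal D$ on which $\vartheta=\theta$ is closed in $[0,1]\times(0,k)$.

For $\theta=0$ or $\pi/2$, $\mathcal Z$ is the intersection of $\mathcal D$ with the line $\lambda=0$ or $\lambda=1$. It is open, closed and non-empty in that line, so it is the whole line. For other angles $\mathcal Z$ avoids these two lines. Its part over a compact interval of $w_*$ is then a compact subset of the interior of $\mathcal D$. By homotopy invariance, the Brouwer degree of $\vartheta-\theta$ on the slice of $\mathcal D$ at fixed $w_*$ is independent of $w_*$. For small $w_*$ it equals $1$, since $\vartheta$ runs from $0$ to $\pi/2$. Thus every slice contains a zero.

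Finally, $\Omega'_*>0$ and $\omega'\le0$ give $W'_*>0$.
\end{proof}

Consider the three choices
\begin{equation}\label{cases}
(\nu,H)=\begin{cases}(1,\ B^2/a)&\text{for }\theta=\pi/2,\\ (n,\ B^2/h)&\text{for }\theta=0,\\ (n,\ B^2/a)&\text{for arbitrary }\theta.\end{cases}
\end{equation}
In each case $H$ increases from $0$ by Lemma \ref{exist}, and for every $w_*<k$
\begin{equation}\label{kernel}
L_{\max}\ \ge\ 2\int_0^{\rho_*}\frac{\nu\sqrt H\,d\rho}{\sqrt{H_*-H}}\,.
\end{equation}
In the first two cases the right side is just $L$. In the third, project \eqref{X} onto the unit vector $(\sqrt\lambda,\sqrt{1-\lambda}\,n_*)/\sqrt{\omega_*}$. Then \eqref{kernel} follows from
\[
\Omega_*-\Omega\le\omega_*(W_*-W),\qquad \lambda+(1-\lambda)n_*n^2\ge n\,\omega_* ,
\]
both of which hold because $n_*\le n\le1$.

Now fix $\rho$, multiply \eqref{kernel} by $(H(\rho)-H_*)^{-1/2}$ and integrate over $0<H_*<H(\rho)$. The left side becomes $2L_{\max}\sqrt{H(\rho)}$. On exchanging the integrations, the right side becomes $2\pi\int_0^\rho\nu\sqrt H\,d\rho$. We choose the unit of length such that $L_{\max}=\pi$, and obtain
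\begin{equation}\label{abel}
y\equiv\frac1{\sqrt H}\int_0^\rho\nu\sqrt H\,d\rho\ \le\ 1\qquad(0<w<k).
\end{equation}

\subsection{A bound for all velocities and angles}

Let $G=B'/B=2P-\psi'$. Eliminating the dilaton from \eqref{PQ} gives
\begin{equation}\label{PG}
P'\ \ge\ \tfrac14G^2-PG-PQ,\qquad\text{that is,}\qquad \Big(\frac{PB}N\Big)'\ge\frac{B'^2}{4BN}\,.
\end{equation}
For the third choice in \eqref{cases}, inequality \eqref{abel} reads $\int_0^\rho(B/N)\,d\rho\le B/\sqrt a$. The Cauchy-Schwarz inequality, with $P>0$ and $N\le1$, then gives
\[
\frac{PB}N\cdot\frac B{\sqrt a}\ \ge\ \int_0^\rho\frac{B'^2}{4BN}\,d\rho\int_0^\rho\frac BN\,d\rho\ \ge\ \frac14\Big(\int_0^\rho\frac{|B'|}N\,d\rho\Big)^2\ \ge\ \frac{B^2}4 .
\]
Thus $P\ge N\sqrt a/4$, and integrating \eqref{JU} gives $J\ge\frac k2(1-a^{3/2})$. At the point where $a^{3/2}=\frac12$ we therefore have
\[
J\ge\frac k4,\qquad 4NP\ge h\sqrt a=(1-k)\,2^{-1/3}+\frac k2,\qquad J+4NP\ge\frac34 .
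\]
By \eqref{temp}, $4\pi T\ge J^{1/4}(J+4NP)^{3/4}\ge3^{3/4}k^{1/4}/4$. Since $TL_{\max}=\pi T$ and $k=1/\cosh^2\eta$, we have proved our first result.

\begin{theorem}\label{thm1}
The bound \eqref{main1} holds in every plasma, for all velocities and all orientations of the pair.
\end{theorem}

\section{The Optimal Bound}

We now take $\theta=\pi/2$ or $\theta=0$, with the corresponding choice in \eqref{cases}. To treat both together we introduce $\tau=1-v^2/h=kn^2$ and put
\begin{equation}
(\nu,K)=\begin{cases}(1,\ Q/\tau)&\text{for }\theta=\pi/2,\\ (\sqrt{\tau/k},\ Q)&\text{for }\theta=0,\end{cases}\qquad\quad\sigma=\nu-K .
\end{equation}
In both cases $K\ge Q$ and
\begin{equation}\label{Ky}
K'=K(3P+2K-Q),\qquad \frac{H'}{2H}=G+K,\qquad y'=\nu-(G+K)\,y .
\end{equation}

Keeping \eqref{abel} saturated requires $G+K=\nu$, that is $-\psi'=\sigma-2P$. The separation is then independent of the turning point, a behavior familiar from five-brane backgrounds \cite{five}. Once $\sigma-2P$ is negative, a constant dilaton is enough to maintain \eqref{abel}. This motivates the system
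\begin{equation}\label{sys}
\begin{gathered}
\tau'=-2Q(1-\tau),\qquad Q'=Q(3P+Q),\qquad P'=F,\\
F=\beta^2-P^2-PQ,\qquad \beta=\tfrac12\max(\sigma-2P,\,0).
\end{gathered}
\end{equation}
Its right sides are $C^1$ functions of $(\tau,Q,P)$. The first two equations hold in every plasma. We will prove that this system determines the infimum of $TL_{\max}$.

\subsection{The extremal background}

The system \eqref{sys} has a line of fixed points $Q=0$, $P=\nu/4$. We need the surface swept out by the trajectories that leave this line.

\begin{lemma}\label{surface}
These trajectories form the graph $P=\Pi(\tau,Q)$ of a positive bounded $C^1$ function on $0<\tau\le1$, $Q\ge0$. Let $\Delta=Q\Pi_Q$, and evaluate $\beta$ and $F$ at $P=\Pi$. Then
\begin{equation}\label{inv}
-2Q(1-\tau)\,\Pi_\tau+(3\Pi+Q)\,\Delta=F ,
\end{equation}
and for $Q>0$
\[
\begin{array}{ll}
{\rm(a)}\ \ 0<2\Pi_\tau<\sigma_\tau,\qquad\qquad&{\rm(b)}\ \ 3\Delta\ge-(\Pi+Q),\\[1mm]
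{\rm(c)}\ \ K+2\Delta>0,&{\rm(d)}\ \ 3\beta<3\Pi+Q .
\end{array}
\]
\end{lemma}

\begin{proof}
It suffices to work on $\tau_1\le\tau\le1$ with arbitrary $\tau_1>0$. The system is smooth near the fixed points, where its eigenvalues are $0$, $\frac34\nu$ and $-\nu$. The line of fixed points is therefore normally hyperbolic. The unstable manifolds of its points form a surface which, close to a compact segment of the line, has any prescribed finite degree of smoothness \cite{Fenichel}. This gives $\Pi$ for small $Q$. Equation \eqref{inv} expresses the invariance of the surface and yields
\[
\Pi=\frac\nu4-\frac{K+Q}7+\frac{2(1-\tau)\,\nu_\tau}{7\nu}\,Q+O(Q^2).
\]
As $\nu_\tau\ge0$, (c) and (d) hold for small $Q>0$. So does (a), because $\Pi_\tau/\sigma_\tau$ tends to $\frac17$ for $\theta=\pi/2$ and to $\frac14$ for $\theta=0$. Whenever (a) holds, \eqref{inv} gives $(3\Pi+Q)\Delta\ge-\Pi(\Pi+Q)$, and hence (b).

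We continue $\Pi$ along the trajectories, which are the characteristics of \eqref{inv}, with $Q$ as evolution variable. No boundary data are needed, since $\tau=1$ is a characteristic and characteristics can only leave through $\tau=\tau_1$. The function $\Pi$ stays positive because $d\ln\Pi/d\ln Q\ge-1$ along them. It stays bounded because $F<0$ for $\Pi>\nu/4$. The $C^1$ solution thus continues as long as $\Pi_\tau$ stays bounded, which prevents characteristics from meeting. It remains to show that (a), (c) and (d) persist.

The linearized flow transports the tangent planes of the surface. The resulting equations, which can also be read off by differentiating \eqref{inv}, are
\begin{align}
(\Pi_\tau)'&=\beta(\sigma_\tau-2\Pi_\tau)-(2\Pi+3Q+3\Delta)\,\Pi_\tau ,\label{tr1}\\
\Delta'&=\Pi^2-\beta^2-\beta K-(2\beta-\Pi+Q+3\Delta)\,\Delta .\label{tr2}
\end{align}
In \eqref{tr2} we have eliminated $\Pi_\tau$ with \eqref{inv}. Consider the first point of a trajectory at which one of the three inequalities would fail.

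For (a), equation \eqref{tr1} shows that $\Pi_\tau$ cannot reach zero. If $2\Pi_\tau=\sigma_\tau$, then $(\Pi_\tau)'<0$ by (b). But $\sigma_\tau$, which equals $Q/\tau^2$ or $1/(2\sqrt{k\tau})$, does not decrease along the flow. So equality cannot be reached from below.

For (c), suppose $\Delta=-K/2$. Then $F<0$ by \eqref{inv}, so $\beta^2<\Pi^2+\Pi Q<(\Pi+K/2)^2$. Equations \eqref{tr2} and \eqref{Ky} give
\[
(\Delta+K/2)'=(\Pi+K/2)^2-\beta^2>0,
\]
which is impossible at a first zero.

For (d), suppose $\beta=\Pi+Q/3$. Then $F=-\Pi Q/3+Q^2/9$. Since $\sigma'\le0$,
\[
(\Pi+Q/3-\beta)'=2F+Q'/3-\sigma'/2\ \ge\ \Pi Q/3>0,
\]
which is again impossible.
\end{proof}

Along any curve that obeys the first two equations of \eqref{sys} with some $P>0$, properties (a) and (c) give
\begin{equation}\label{dec}
(\sigma-2\Pi)'\ \le\ -(K+2\Delta)(3P+Q)\ <\ 0 .
\end{equation}
We define the \emph{extremal background} on $0\le w<k$ by
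\begin{equation}\label{ext}
\bar J_w=\frac3N\,\Pi\Big(1-\frac{v^2}h,\ \frac{\bar J}{2N}\Big),\qquad \bar J(0)=0 ,
\end{equation}
and mark its quantities with a bar. It is the trajectory of \eqref{sys} that leaves the fixed point $(\tau,Q,P)=(k,0,\frac14)$, and $\bar J\sim\frac34w$ for small $w$. Along it $\sigma-2\Pi$ decreases from $\frac12$. It becomes negative before $w=k$, because there either $K\to\infty$ or $\nu\to0$. Let $w_1$ be its unique zero, and define
\begin{equation}\label{ell}
\ell_\theta(v)=\tfrac12\,\bar\Theta(w_1)=\tfrac12\,N\bar Q^{1/4}(\bar Q+2\bar P)^{3/4}\Big|_{w=w_1}.
\end{equation}

\subsection{Comparison with an arbitrary plasma}\label{sec:lower}

Take any plasma, in units $L_{\max}=\pi$. In this subsection $\Pi$, $\Delta$, $\beta$ and $F$ denote the values on the surface of Lemma \ref{surface} at the point $(\tau,Q)$ of the plasma. Put
\begin{equation}
E=P-\Pi,\qquad Z=E-\beta\,(1-y).
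\end{equation}
By \eqref{inv}, $\Pi'=F+3\Delta E$. From \eqref{PG} and $(G/2-\Pi-\beta)^2\ge0$ we get
\[
P'\ \ge\ G\,(\Pi+\beta-P)-(\Pi+\beta)^2-PQ .
\]
We combine these relations with \eqref{Ky} and the identity $\beta(\nu-2\Pi-2\beta)=\beta K$. The result is
\begin{equation}\label{Z}
Z'\ \ge\ -(G+Q+3\Delta)\,Z+\big[\beta(K-Q-3\Delta)-\beta'\big](1-y).
\end{equation}
This holds everywhere except possibly at the single point where $\beta$ reaches zero.

Near the boundary $P\to\infty$, so $Z>0$ there. As long as $Z>0$ we have $P>\Pi$ by \eqref{abel}, and so $3P+Q>3\beta$ by (d). Then \eqref{dec} gives $-\beta'\ge\frac32\beta(K+2\Delta)$. The square bracket in \eqref{Z} is thus at least $\beta(\frac52K-Q)\ge0$. It follows that $Z'\ge-(G+Q+3\Delta)Z$, and $Z$ can never reach zero. Hence
\begin{equation}
P>\Pi(\tau,Q)\qquad\text{for }0<w<k .
\end{equation}

Comparing \eqref{JU} with \eqref{ext} now gives $J\ge\bar J$, and so $Q\ge\bar Q$ at equal $w$. At fixed $\tau$, property (b) implies
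\[
Q\,\partial_Q\ln\big[Q(Q+2\Pi)^3\big]=\frac{4Q+2\Pi+6\Delta}{Q+2\Pi}>0 .
\]
Therefore $\Theta(w_1)>\bar\Theta(w_1)$, and \eqref{temp} yields
\begin{equation}\label{lower}
TL_{\max}=\pi T>\ell_\theta(v).
\end{equation}

\subsection{Plasmas that approach the bound}

The extremal background is not asymptotically AdS. We now approximate it by plasmas, first correcting the boundary region and then smoothing the dilaton.

Let $\epsilon>0$ and start with the AdS black hole $U=\epsilon w$ at small $w$. It solves \eqref{sys} there, since $P$ is large and $\beta$, now evaluated at the actual $P$, vanishes. Continue it as a solution of \eqref{sys}. It cannot meet the invariant surface, so $E=P-\Pi>0$ and $J\ge\bar J$. As $\beta$ does not increase with $P$, property (b) gives
\[
E'=F|_P-F|_\Pi-3\Delta E\ \le\ -(P+\Pi+Q+3\Delta)E\ \le\ -PE .
\]
Since $J'=3PJ$, the product $EJ^{1/3}$ does not increase. Its boundary value is $\epsilon/4$, so that
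\begin{equation}\label{Eeps}
0<E\le\tfrac14\,\epsilon\,\bar J^{-1/3}.
\end{equation}
In particular the solution exists for all $w<k$. The function $J$ obeys \eqref{ext} up to the term $3E/N$, whose integral over $(0,w_1)$ is $O(\epsilon)$. By Gronwall's inequality and \eqref{Eeps}, $J(w_1)\to\bar J(w_1)$ and $P(w_1)\to\bar P(w_1)$ as $\epsilon\to0$.

By (c), $\sigma-2\Pi$ decreases with $Q$. Since $Q\ge\bar Q$ and $P>\Pi$, we have $\beta=0$ for $w_1\le w<k$. We set $\psi'=-2\beta$ and keep $\psi$ constant up to the horizon. Then $\xi=-\psi_w$ is continuous, non-negative and compactly supported in $(0,1)$, and $U$ extends to a solution of $U_{ww}=\xi^2U$ on $[0,1]$. Equality holds in \eqref{temp} at $w_1$, so $\pi T\to\ell_\theta(v)$ as $\epsilon\to0$. Moreover $G+K=2P+K+2\beta\ge\nu$, that is,
\begin{equation}\label{slope}
\frac{H'}{2H}=NU^{3/4}\Big(\frac{U_w}{2U}+\xi\Big)+K\ \ge\ \nu\qquad(0<w<k).
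\end{equation}

To obtain a smooth potential, replace $\xi$ by $\tilde\xi=\hat\xi+\delta\,w^{-3/4}$ with $\delta>0$. Here $\hat\xi$ is smooth, vanishes near $w=0$, and satisfies $\xi\le\hat\xi\le\xi+\delta$. Let $\tilde U$ solve $\tilde U_{ww}=\tilde\xi^2\tilde U$ with $\tilde U(0)=0$ and $\tilde U_w(0)=\epsilon$. As $\delta\to0$ we have $\int_0^1w\,|\tilde\xi^2-\xi^2|\,dw\to0$. Hence $\tilde U(1)\to U(1)$, and the temperature changes arbitrarily little.

The Wronskian $\tilde U_wU-U_w\tilde U$ increases from zero. Thus $\tilde U_w/\tilde U\ge U_w/U$ and $\tilde U\ge U$. Since $K\propto U^{3/4}$ at fixed $w$, inequality \eqref{slope} remains true.

The dilaton is now smooth with $\psi_w<0$, so \eqref{recon} defines a solution of the theory \eqref{action}. Near the boundary we can take $\psi=-4\delta w^{1/4}$, which vanishes linearly in $z$. There $\tilde U/w$ is a convergent power series in $\sqrt w$. Hence $V$ is even and analytic near $\Phi=0$, with $V(0)=-12/R^2$, and the solution is a plasma in our sense. Substituting $x=\frac12\ln(H_*/H)$ in \eqref{X} and using \eqref{slope}, we find for every string with orientation $\theta$
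\begin{equation}\label{Lpi}
L\ \le\ 2\int_0^\infty\frac{dx}{\sqrt{e^{2x}-1}}=\pi .
\end{equation}
So $TL_{\max}\le\pi T$, which is arbitrarily close to $\ell_\theta(v)$. Together with \eqref{lower} this proves our main result.

\begin{theorem}\label{thm2}
Let $0\le v<1$ and $\theta\in\{0,\pi/2\}$. Every plasma obeys $TL_{\max}>\ell_\theta(v)$, with $\ell_\theta(v)$ given by \eqref{ell}. The infimum of $TL_{\max}$ over all plasmas equals $\ell_\theta(v)$. It is approached by theories with a single scalar and a smooth potential.
\end{theorem}

\section{Comparison with $\mathcal N=4$ SYM}

The AdS black hole is itself a plasma, so it obeys the strict inequality of Theorem \ref{thm2}. Consequently, at every velocity and for each of the two orientations, there are plasmas with a smaller screening distance than $\mathcal N=4$ SYM at the same temperature. We now determine the size of the gap at rest, and then give an explicit example.

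For $v=0$ we have $\tau=\nu=1$ and $K=Q$, and we write $\ell=\ell_\theta(0)$. As long as $\beta>0$, equation \eqref{inv} reduces to
\begin{equation}\label{static}
Q(3\Pi+Q)\,\Pi_Q=\tfrac14(1-Q)^2-\Pi .
\end{equation}
Let $p=\frac14-\frac27Q+cQ^2$ with $c=\frac{57}{490}$. Expanding \eqref{static} gives $\Pi=p+\frac{16}{91}cQ^3+O(Q^4)$. On $0<Q\le\frac23$ we have $1-Q-2p>0$ and
\[
\tfrac14(1-Q)^2-p-Q(3p+Q)\,p_Q=\tfrac27\,c\,Q^3(2-21cQ)>0 .
\]
So $p$ is a strict subsolution, and $\Pi>p$ on this interval. At the point $Q=\frac23$ of the extremal background it follows that $Q+2\Pi>\frac{1307}{1470}$ and
\[
-\ln N<\int_0^{2/3}\frac{dQ}{3p+Q}=\frac2b\arctan\frac{28\,b}{67}<0.7907,\qquad b^2=\frac{503}{490}.
\]
Along \eqref{sys} one has $(\ln\Theta)'=\frac32\beta^2/(Q+2P)$, so $\bar\Theta$ nowhere exceeds $\bar\Theta(w_1)=2\ell$. Therefore
\[
-\ln(2\ell)<0.7907+\frac14\ln\frac32+\frac34\ln\frac{1470}{1307}<0.9803<\ln\frac83=0.9808\ldots,
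\]
which is the lower bound in \eqref{main2}.

For the upper bound consider the solution of \eqref{PQ} of Chamblin-Reall type \cite{CR}
\[
P=\tfrac14\mu N,\qquad J=\tfrac34\mu w,\qquad \psi'=-2P,\qquad \mu=\frac4{\sqrt{15}},
\]
for which $\rho$ starts at $-\infty$. It has $G+K=\frac\mu8(5N+3/N)\ge1$, and hence $y\le1$. As $w\to0$ we have $y\to1/\mu$ and $Z\to(\mu-1)^2/(4\mu)>0$. Section \ref{sec:lower} used the asymptotics of the plasma only through $J(0)=0$ and the initial positivity of $Z$. It therefore applies and gives $\ell<\pi T=3\mu/16=\sqrt{15}/20$. This completes the proof of \eqref{main2}. The infimum is thus between about 68\,\% and 70\,\% of the $\mathcal N=4$ value.

Violations of the conjecture also occur arbitrarily close to the AdS black hole. Take $\theta=\pi/2$, any fixed $v$, and the solution of \eqref{JU}
\begin{equation}
\psi=-\delta\sqrt w,\qquad U=\sqrt w\;\frac{I_1(\delta\sqrt w)}{I_1(\delta)},\qquad \delta>0,
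\end{equation}
where $I_1$ is the modified Bessel function. By \eqref{recon} this is a plasma with $4\pi T=1$. The ratio $U/w$ increases with $w$ and equals $1-O(\delta^2)$. Let $r=W_*/W$, and let $r_0=w_*a/(wa_*)$ be its value in $\mathcal N=4$ SYM. Then $r\ge r_0\,e^{2\delta(\sqrt{w_*}-\sqrt w)}$. With $r_0-1=(w_*-w)/(wa_*)$ and $2(\sqrt{w_*}-\sqrt w)\ge(w_*-w)/\sqrt{w_*}$ this gives $r-1\ge(r_0-1)(1+\delta\,a_*\sqrt{w_*})$. Hence
\[
L=2\int_0^{w_*}\frac{dw}{NU^{3/4}\sqrt{r-1}}\ \le\ \frac{1+O(\delta^2)}{(1+\delta\,a_*\sqrt{w_*})^{1/2}}\;L^{\mathcal N=4}(w_*),
\]
uniformly in $w_*$. The function $L^{\mathcal N=4}(w_*)$ vanishes at both ends of $(0,k)$, so only a compact range of $w_*$ matters for the maximum. For small $\delta$ the screening distance is therefore reduced at order $\delta$. The Einstein frame metric changes only at order $\delta^2$, so the effect is due to the dilaton factor in the string action.

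\section{Summary}

We have shown that the screening distance in neutral isotropic Einstein-dilaton plasmas obeys a lower bound that does not depend on the dilaton potential. The bound \eqref{main1} holds for all velocities and orientations, and scales with the rapidity in the same way as the $\mathcal N=4$ result. For parallel and transverse pairs the optimal bound is \eqref{ell}, and a pair at rest always has $L_{\max}>3/(16T)$. The minimality of $\mathcal N=4$ SYM observed in the models of \cite{ES1} does not extend to this full class. Instead, the infimum is set by a background in which the string tension falls just fast enough to make the separation independent of the depth of the string, down to a point beyond which the dilaton is constant.

Our infimum is taken over all black brane solutions, whether or not they dominate the thermal ensemble. The lower bounds hold in particular for those that do, but we have not shown that they remain optimal under this restriction. We have also not determined the optimal constant at oblique angles for $v>0$, or treated heavy baryons.

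\end{document}
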